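\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\title{Sharp estimates for averaging in two-frequency systems\\ with separatrix crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study time-periodic perturbations of size $\eps$ of a one-frequency Hamiltonian system with slowly varying parameters. The evolution carries the phase point through a separatrix and through the resonances that accumulate on it. Neishtadt and Okunev proved that, for generic analytic systems, averaging has accuracy $O(\sqrt\eps|\ln\eps|)$ outside a set of initial data of measure $O(\sqrt\eps|\ln\eps|^5)$. We reduce this measure to the optimal $O(\sqrt\eps)$. More precisely, the error exceeds $R\sqrt\eps$ on a set of measure $O(\sqrt\eps+e^{-cR})$, for every $R$, and both terms are needed. Analyticity is not required, and the genericity condition is weakened. If this condition is dropped altogether, the bound is $O(\sqrt\eps+R^{-2})$, and the exponent $2$ is sharp.
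\end{abstract}

\section{Introduction}

The averaging method describes the slow evolution in a perturbed integrable system over times of order $\eps^{-1}$, where $\eps$ is the size of the perturbation. With two frequencies its accuracy is limited by resonances. Arnold~\cite{A65} estimated the error when capture into resonance is impossible. The generic case far from separatrices was settled by Neishtadt~\cite{N75,N14}: the error is $O(\sqrt\eps|\ln\eps|)$ outside a set of measure $O(\sqrt\eps)$, and this is sharp. More generally, it is $O(\sqrt\eps|\ln\kappa|)$ outside a set of small measure $\kappa\ge C\sqrt\eps$; see~\cite[\S6.1.8]{AKN}. For analytic systems with degenerate resonances, Pronchatov~\cite{P83} bounded both the error and the exceptional measure by $\eps^{1/3+2/(9l+3)}$, where the integer $l$ depends on the system.

Separatrix crossing in one-frequency systems is treated in~\cite{N17}. Neishtadt and Okunev~\cite{NO} considered resonances and separatrix crossing together, for time-periodic perturbations of one-frequency Hamiltonian systems. They obtained the accuracy $O(\sqrt\eps|\ln\eps|)$ outside a set of measure $O(\sqrt\eps|\ln\eps|^5)$ and noted that the power of the logarithm might be improved. We know of no smaller bound for the exceptional set at this accuracy.

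The goal of this paper is to show that crossing a separatrix does not worsen the estimates at all. The whole family of sharp bounds known far from separatrices remains valid. We need only smoothness, and of the genericity conditions of~\cite{NO} we keep only the simplicity of certain zeros. We also find what remains true without that condition.

The results are stated in Section~\ref{s:results}, and Section~\ref{s:scheme} outlines the proof. Sections~\ref{s:analysis} and~\ref{s:zones} describe the return map and its resonant zones. In Section~\ref{s:reduction} the upper bounds are reduced to three lemmas, which are proved in Sections~\ref{s:nonres}--\ref{s:sep}. Lower bounds are proved in Section~\ref{s:lower}.

\section{Statement of results}\label{s:results}

\subsection{Setting}
Let $x=(p,q)\in\mathbb R^2$ and $z\in\mathbb R^n$, $n\ge0$. Suppose that for every $z$ in an open set the Hamiltonian $H(x,z)$ has a non-degenerate saddle $C(z)$ whose separatrices $l_1,l_2$ form a figure eight. Put $h=H(x,z)-H(C(z),z)$. The separatrices divide a bounded neighborhood $\cB$ of their union into inner domains $\cB_1,\cB_2$, where $h<0$, and an outer domain $\cB_3$, where $h>0$. Each $\cB_i$ is filled with closed trajectories labelled by $w=(h,z)$. Their period is denoted by $T(w)$.

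The perturbed system is
\begin{equation}\label{e:sys}
\dot q=\partial_pH+\eps f_q,\qquad \dot p=-\partial_qH+\eps f_p,\qquad \dot z=\eps f_z,\qquad \dot\lambda=1,
\end{equation}
where $f=f(x,z,\lambda,\eps)$ is $2\pi$-periodic in $\lambda$. On a neighborhood of $\overline\cB$ we assume that $f$ is $C^2$ and that $H$ and $f|_{\eps=0}$ are $C^\infty$. We write $f_x=(f_p,f_q)$, $\dot h=\eps f_h$ and $f_w=(f_h,f_z)$. If the argument $\eps$ is omitted, it equals $0$.

\subsection{Averaged system}
Choose transversals $\Sigma_1,\Sigma_2$ to $l_1,l_2$, smooth in $z$, such that in $\cB_3$ the times from $\Sigma_1$ to $\Sigma_2$ and from $\Sigma_2$ to $\Sigma_1$ differ by $o(1)$ as $h\to0$. This is possible by Lemma~\ref{l:unpert}(b) below. Let $\gamma_a(t,h,z)$ be the unperturbed solution that starts on $\Sigma_a$.

In $\cB_i$ let $\Sigma$ be a smooth section of the closed trajectories that coincides near the separatrices with $\Sigma_i$ (with $\Sigma_1$ if $i=3$). It is needed only near the reference solutions defined below. Let $\gamma(t,w)$ be the unperturbed solution starting on $\Sigma$. Put
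\[
\cM(\theta,w)=(\cM_h,\cM_z)=\int_0^{T}f_w(\gamma(t,w),z,\theta+t)\,dt,\qquad
M_a(\theta,z)=\int_{-\infty}^{\infty}f_h(\gamma_a(t,0,z),z,\theta+t)\,dt .
\]
Thus $M_1,M_2$ are the Melnikov functions. In slow time $\tau$ the averaged system is
\[
d\overline w/d\tau=\langle\cM\rangle/T,
\]
where $\langle\cdot\rangle$ is the mean over $\theta$. As in~\cite{NO}, we assume $\Theta_a=-\langle M_a\rangle>0$ for $a=1,2$ and put $\Theta_3=\Theta_1+\Theta_2$. An averaged solution that reaches $h=0$ from $\cB_3$ can then be continued into $\cB_1$ or into $\cB_2$.

Fix $\hat w_0\in\cB_3$ and $\Lambda>0$. Let $\hat w_i(\tau)$, $i=1,2$, be the averaged solution starting at $\hat w_0$ and continued into $\cB_i$. We assume that these \emph{reference solutions} stay in $\cB$ for $\tau\in[0,\Lambda]$ and reach $h=0$ at a time $\tau_*\in(0,\Lambda)$, with $z=z_*$.

\subsection{Conditions $A$ and $B$}
A resonance is given by $T(w)=T_s=2\pi s_1/s_2$ with coprime $s_1,s_2$. At a resonant point put
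\[
\cF(\theta,w)=\int_0^{s_2T}\partial_wT\cdot f_w(\gamma(t,w),z,\theta+t)\,dt .
\]
The corresponding functions on the separatrices are
\[
M_{s,a}(\theta,z)=\frac1{s_2}\sum_{j=1}^{s_2}M_a\Big(\theta+\frac{2\pi j}{s_2},z\Big)\quad(a=1,2),\qquad
M_{s,3}(\theta,z)=M_{s,1}(\theta,z)+M_{s,2}\Big(\theta+\frac{T_s}2,z\Big).
\]

\noindent\textbf{Condition $A$.} $\frac{d}{d\tau}T(\hat w_i(\tau))\ne0$ for $\tau\in[0,\Lambda]\setminus\{\tau_*\}$, $i=1,2$.

\smallskip
\noindent\textbf{Condition $B$.} At each resonant point $w$ of the reference solutions, all zeros of $\cF(\cdot,w)$ are simple. All zeros of the functions $M_{s,i}(\cdot,z_*)$, $i=1,2,3$, are simple.

\smallskip
Condition $A$ is the monotonicity of the frequency assumed in~\cite{NO}. Condition $B$ says that the pendulum systems describing the resonances have non-degenerate equilibria. It is part of the genericity assumptions of~\cite{NO}. That paper also requires the pendulum potentials to take different values at different local maxima, and we do not.

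\subsection{Main results}
Let $\mathcal U_r$ be the set of initial data $X_0=(x_0,z_0,\lambda_0)$ in $\cB_3\times[0,2\pi]$ with $|w(X_0)-\hat w_0|<r$. Let $m$ be Lebesgue measure. Suppose the solution $X(\lambda)$ of~\eqref{e:sys} stays in $\cB$ for time $\Lambda/\eps$ and ends in $\cB_i$ with $i\in\{1,2\}$. The error of averaging is then
\[
D(X_0)=\max_{0\le\tau\le\Lambda}\big|w(X(\lambda_0+\tau/\eps))-\overline w_i(\tau)\big|,
\]
where $\overline w_i$ is the averaged solution starting at $w(X_0)$ and continued into $\cB_i$. In all other cases put $D(X_0)=\infty$. Let
\[
\mathcal E_R=\{X_0\in\mathcal U_r:\ D(X_0)>R\sqrt\eps\}.
\]

\begin{theorem}\label{t:main}
Assume Conditions $A$ and $B$. There are $r,c,C>0$ such that for all small $\eps$ and all $R\ge1$
\[
m(\mathcal E_R)\le C\big(\sqrt\eps+e^{-cR}\big).
\]
In particular, $D=O(\sqrt\eps|\ln\eps|)$ outside a set of measure $O(\sqrt\eps)$.
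\end{theorem}

\begin{theorem}\label{t:general}
Assume Condition $A$ only. There are $r,C>0$ such that for all small $\eps$ and all $R\ge1$
\[
m(\mathcal E_R)\le C\big(\sqrt\eps+R^{-2}\big).
\]
\end{theorem}

The next statement shows that these bounds are sharp. The mechanisms behind part (a) are classical~\cite{N14}; we verify that they operate in our setting.

\begin{theorem}\label{t:lower}
Assume Condition $A$, let $\hat w_0$ be resonant, and fix a small $r>0$.
\begin{enumerate}
\item[(a)] If Condition $B$ holds and $\cF(\cdot,\hat w_0)$ has a zero, then there are $c,C>0$ such that $m(\mathcal E_R)\ge c(\sqrt\eps+e^{-CR})$ for small $\eps$ and $1\le R\le c/\sqrt\eps$.
\item[(b)] If $n=0$ and $\cF(\cdot,\hat w_0)$ is non-negative and vanishes on an interval, then there is $c>0$ such that $\liminf_{\eps\to0}m(\mathcal E_R)\ge cR^{-2}$ for every $R\ge1$.
\end{enumerate}
\end{theorem}

Both cases occur for $H=p^2/2-q^2/2+q^4/4$, whose period has non-zero derivative in each domain~\cite[\S4.6]{GH}. Take $f_q=0$ and $T(\hat w_0)=2\pi$. For $f_p=-p+a\cos\lambda$, each function in Condition $B$ is a non-zero constant plus $a$ times a first harmonic. Hence $B$ holds for all but countably many $a$. At $\hat w_0$ the harmonic is non-zero, because $p\sin t$ has constant sign when $t=0$ is a turning point. So (a) applies for large $a$. For (b) take $f_p=-\chi p$, where $\chi(p,q,\lambda)\ge0$ vanishes exactly on a thin tube around one unperturbed closed trajectory of period $2\pi$ in the space $(p,q,\lambda)$.

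\section{Scheme of proof}\label{s:scheme}

We use the return map to $\Sigma$. At energy $h$ its small parameter is $\mu=\sqrt{\eps/|h|}$, and near a resonance it is close to the flow of a pendulum with torque. Three ideas are taken from~\cite{NO}. Only finitely many limit pendula appear as $h\to0$. The main correction to the pendulum is Hamiltonian and can be averaged to high order. The time spent very close to the separatrices can be estimated by volume.

The volume argument is the source of the logarithms in~\cite{NO}. It bounds the measure of solutions that spend time $|\ln\eps|/\sqrt\eps$ in a set of volume $\mathcal V$ by $C\mathcal V/(\sqrt\eps|\ln\eps|)$. To get $O(\sqrt\eps)$ we need $\mathcal V=O(\eps|\ln\eps|)$, which is the volume of the layer $|h|\le C\eps$ alone. Thus nothing can be lost at the resonances outside this layer, although for them $\mu$ need not tend to $0$ with $\eps$.

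We use the principle that transit times are governed by the \emph{accessible} volume (see~\cite{Me97}). In each resonant island near the separatrices we construct an invariant curve of the separatrix map~\cite{ZF} very close to the boundary of the island. Few solutions cross these slowly moving curves. The other solutions can be delayed only in thin layers, and the total volume of these layers is $O(\eps|\ln\eps|)$.

Farther from the separatrices we estimate the flux into the islands directly, using the semiconvexity of the function that defines their boundary. This step needs no genericity condition.

\smallskip
\noindent\textbf{Notation.} Put $\ell=|\ln\eps|$ and $L=2+|\ln|h||$. The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $\eps$, $R$, the resonance or the initial data. We write $a\asymp b$ if $cb\le a\le Cb$.

A function is \emph{tame} if each of its derivatives of order $\ge0$ in $\ln|h|$ and the remaining variables is $O(L^C)$, with constants depending on the order. We write $\psi=\cO(\kappa)$ if $\psi/\kappa$ is tame.

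\section{Analysis of the perturbed system}\label{s:analysis}

\subsection{Normalization at the saddle}
After a translation we may assume $C(z)=0$ and $H=h$. Let $X_H$ be the unperturbed vector field. As the saddle is hyperbolic, the equation $\partial_\lambda b=DX_H(0,z)b+f_x(0,z,\lambda)$ has a unique $2\pi$-periodic solution $b(\lambda,z)$. Substituting $x+\eps b$ for $x$ adds $DX_H\,b-\partial_\lambda b$ to $f_x|_{\eps=0}$ and does not change $f_z|_{\eps=0}$.

This substitution subtracts from $f_h$ the derivative of $\partial_xH\cdot b$ along the unperturbed flow. So it does not change the averaged system, $\cF$ or $M_a$. It preserves volume and moves points by $O(\eps)$, which is harmless by Lemma~\ref{l:avg}(a) below. We may therefore assume that $f=f|_{\eps=0}+O(\eps)$, that~\eqref{e:sys} has divergence $O(\eps)$, and that
\begin{equation}\label{e:norm}
f_x|_{\eps=0}=O(|x|),\qquad f_h|_{\eps=0}=O(|x|^2).
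\end{equation}

\subsection{Unperturbed motion}
Let $z$ be close to $z_*$. The Morse lemma with parameters gives coordinates in a square $|x_1|,|x_2|\le d$ in which
\[
h=x_1x_2,\qquad \dot x_1=x_1/A,\qquad \dot x_2=-x_2/A,
\]
with a smooth function $A(x_1,x_2,z)>0$. Put $A_0(z)=A(0,0,z)$, $A_1=A_2=A_0$ and $A_3=2A_0$. The diagonals $|x_1|=|x_2|$ cut the trajectories near the separatrices into \emph{arcs}, each meeting one transversal $\Sigma_a$. On an arc let $t(x,z)$ be the time from $\Sigma_a$.

\begin{lemma}\label{l:unpert}
(a) The functions $T$, $\cM$ and $\gamma(t,w)$, $-1\le t\le T+1$, are tame.

(b) The time from $\Sigma_a$ to the next transversal $\Sigma_b$ is $T_{ab}=-A_0(z)\ln|h|+B_{ab}(z)+\cO(h)$ with smooth $B_{ab}$.

(c) On an arc, $|\partial_xt|\le C/|x|$, $|\partial_zt|\le CL$, and
\[
f_h(\gamma_a(t,h,z),z,\lambda)=f_h(\gamma_a(t,0,z),z,\lambda)+O(h).
\]
The last formula also holds for the derivatives of $f_h$ in $\lambda$.
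\end{lemma}

\begin{proof}
Outside the square the motion takes bounded time and is smooth up to $h=0$. Inside, say for $x_2>0$, the time since entering the square is
\begin{equation}\label{e:time}
\int_{x_2}^{d}A(h/y,y,z)\,\frac{dy}y .
\end{equation}
A smooth function of $(x_1,x_2,z)$ has bounded derivatives in $(\ln|h|,\ln x_2,z)$. So~\eqref{e:time} is tame in these variables. Its derivative in $\ln x_2$ is $-A$, so $\ln x_2$ is a tame function of the time and $w$. This gives (a).

For (b) write $A=A_0+x_1a_1(x_1,z)+x_2a_2(x_2,z)+ha_3(x_1,x_2,z)$ and integrate across the square. The first term gives $-A_0\ln(|h|/d^2)$, the next two give smooth functions of $(h,z)$, and the last gives $\cO(h)$.

For (c) it suffices to consider $|x_1|\le x_2$. The derivatives of~\eqref{e:time} in $x_2$ and $h$ are $O(1/x_2)$, and its derivative in $z$ is $O(L)$. This gives the bounds on $t$, and also $t(x_1,x_2)-t(0,x_2)=O(x_1)$. By~\eqref{e:norm}, replacing $(x_1,x_2)$ by $(0,x_2)$ changes $f_h$ by $O(x_1x_2)$. A time shift $O(x_1)$ along the separatrix changes it by $O(x_1x_2^2)$.
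\end{proof}

Our choice of transversals means $B_{12}=B_{21}$. Let $M_a^+$ and $M_a^-$ be the parts of the integral $M_a$ over $t>0$ and $t<0$. The tails beyond the ends of an arc are $O(h)$ by~\eqref{e:norm}. Hence, up to $O(hL^C)$ with all derivatives in $\theta$,
\begin{equation}\label{e:Mh}
\cM_h=\begin{cases}M_i^+(\theta)+M_i^-(\theta+T)&\text{in }\cB_i,\ i=1,2,\\
M_1^+(\theta)+M_2(\theta+T/2)+M_1^-(\theta+T)&\text{in }\cB_3.\end{cases}
\end{equation}

\subsection{Straightening the averaged system}
Let $W_i(\sigma,\zeta)$, $i=1,2$, be the averaged solution that passes from $\cB_3$ to $\cB_i$ through $(0,\zeta)$ at slow time $\sigma=0$. The \emph{tube} in $\cB_i$, $i=1,2,3$, consists of the points of these solutions with $|\zeta-z_*|\le r_0$ and $T\ge T_i^{\min}$. Here $r_0$ is small, and $T_i^{\min}$ is slightly less than the least period on the reference solutions in $\cB_i$.

\begin{lemma}\label{l:avg}
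(a) The maps $W_i$ are Lipschitz. In each tube $(\sigma,\zeta)$ are coordinates, with $\sigma=\cO(h)$ and $\zeta=z+\cO(h)$.

(b) In each tube $(T,\zeta)$ are coordinates, in which all derivatives of a tame function are $O(L^C)$. We have $dh\,dz=\rho\,dT\,d\zeta$ with $\rho\asymp|h|$, and
\begin{equation}\label{e:T}
T=-A_i(\zeta)\ln|h|+B_i(\zeta)+\cO(h),\qquad \rho=|h|\big(1/A_i(\zeta)+\cO(h)\big)
\end{equation}
with smooth $B_i$. In particular, $\partial_T\ln|h|$ and $\partial_T\ln\rho$ are bounded.
\end{lemma}

\begin{proof}
Away from $h=0$ the statements follow from Condition $A$ and the flow box theorem. Near $h=0$ we have $\langle\cM_h\rangle=-\Theta_i+o(1)$, so the right-hand side of
\[
\frac{d(\sigma,z)}{dh}=\frac{(T,\langle\cM_z\rangle)}{\langle\cM_h\rangle}
\]
is tame. Since $L^C$ is integrable in $h$, this equation has a unique solution with value $(0,\zeta)$ at $h=0$. By Gronwall's inequality, $(\sigma,z-\zeta)$ and its $\zeta$-derivatives are $O(hL^C)$. The equation itself then bounds the derivatives in $\ln|h|$.

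Inverting $\zeta\mapsto z$ gives the formulas in (a). The derivative $\partial_\sigma W_i$ is the averaged vector field, which is bounded. The derivative $\partial_\zeta W_i$ is bounded because $\partial_\zeta|_\sigma=\partial_\zeta|_h-(\partial_\zeta\sigma|_h)\,\partial_\sigma$. Part (b) follows from Lemma~\ref{l:unpert}(b) and the inverse function theorem.
\end{proof}

\subsection{One turn}
A \emph{turn} is the motion from $\Sigma$ back to $\Sigma$. Successive intersections of a solution with $\Sigma$ are called \emph{iterates}. We denote the value of $\lambda$ at an iterate by $\theta$ and mark the next iterate by the subscript $+$. Recall that $\mu=\sqrt{\eps/|h|}$.

\begin{lemma}\label{l:turn}
Let $K$ be large and $|h|\ge K\eps$.

(a) A solution reaches $\Sigma$ in time $O(L)$. Meanwhile $h$ changes by $O(\eps)$ and $z$ by $O(\eps L)$.

(b) Fix $\delta>0$ and let $|h|\ge\eps^{1-\delta/2}$. For the truncated system, in which $f$ is replaced by $f|_{\eps=0}$,
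\[
\theta_+=\theta+T+\cO(\mu^2),\qquad w_+=w+\eps\cM(\theta,w)+\cO(\eps\mu^2).
\]
The true return map differs from this one by $O(\eps\mu^2L^C)$ in the variables $(\theta,\ln|h|,z)$.

(c) Let $|h|\le\eps^{9/10}$ and $\xi=h/\eps$. Up to errors $O(hL^C)$, the map from $\Sigma_a$ to the next transversal $\Sigma_b$ acts on $(\theta,\xi)$ by the three successive shears
\begin{equation}\label{e:shears}
\xi\mapsto\xi+M_a^+(\theta,z),\qquad \theta\mapsto\theta-A_0\ln|\eps\xi|+B_{ab},\qquad \xi\mapsto\xi+M_b^-(\theta,z).
\end{equation}
\end{lemma}

Constant factors in the bounds $\eps^{1-\delta/2}$ and $\eps^{9/10}$ are immaterial.

\begin{proof}
(a) In the square, as long as $|h|\ge\eps$, we have $|x|\ge c\sqrt\eps$. By~\eqref{e:norm} the perturbation of $\dot x_1,\dot x_2$ is then $O(\eps|x|)$, and $\dot h=O(\eps|x|^2)$. The larger of $|x_1|,|x_2|$ has logarithmic derivative $\pm1/A+O(\eps)$. So it decays exponentially until the solution crosses a diagonal, and then grows exponentially. Thus $h$ changes by $O(\eps)$, and $|h|\ge\eps$ persists if $K$ is large.

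(b) Use $(t,h,z)$ as coordinates, with $x=\gamma(t,h,z)$. Since $\det(\partial_t\gamma,\partial_h\gamma)=\pm1$,
\[
\dot t=1\pm\eps\det(f_x-\partial_z\gamma\,f_z,\ \partial_h\gamma).
\]
In the variables $(t-\lambda,\ln|h|,z)$ the truncated system therefore has right-hand side $\cO(\mu^2)$. The true system differs from it by $O(\eps\mu^2L^C)$. The time interval is $O(L)$, and $\mu^2L^C\to0$ for every $C$.

Gronwall's inequality, applied also to the variational equations, shows that the truncated flow in these variables is the identity plus $\cO(\mu^2)$, and that the true flow is $O(\eps\mu^2L^C)$-close to it. Now solve $t=T(w)$ for the return time and integrate $\dot w=\eps f_w$.

(c) By Lemma~\ref{l:unpert}(c), $\dot t=1+O(\eps L)$ on each arc. So $t=\lambda-\theta+O(\eps L^2)$ from $\Sigma_a$ to the diagonal. The same lemma then shows that $\xi$ changes there by $M_a^+(\theta,z)+O(hL^C)$. Between the diagonal and $\Sigma_b$ argue backwards from $\Sigma_b$. The total time equals the value of $T_{ab}$ at the crossing of the diagonal, up to $O(\eps L^2)$.
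\end{proof}

The period grows along averaged solutions in $\cB_3$ and decreases in $\cB_1,\cB_2$. \emph{From now on we reverse the signs of $\theta$ and $T$ in $\cB_1$ and $\cB_2$.} Then $T$ grows in all three tubes, and the period is $|T|$. Put
\[
F(\theta,w)=|h|\,\partial_wT\cdot\cM=\sum_kF_k(w)e^{ik\theta}.
\]
Near the separatrices $F=-A_i\cM_h+\cO(h)$. By~\eqref{e:Mh} and Condition $A$, each $\theta$-derivative of $F$ is bounded in the tubes, and $F_0\ge c_0>0$.

For all $|h|\ge K\eps$,
\begin{equation}\label{e:rough}
\begin{gathered}
\theta_+=\theta+T+O(\mu^{3/2}),\qquad T_+=T+\mu^2F+O(\mu^3),\\
\mu_+=\mu(1+O(\mu^2)),\qquad F_k(w_+)=F_k(w)+O(\mu^{3/2}).
\end{gathered}
\end{equation}
For $|h|\ge\eps^{9/10}$ this follows from Lemma~\ref{l:turn}(a,b), since $L^C\le\mu^{-1/2}$. For smaller $|h|$ it follows from~\eqref{e:shears} and~\eqref{e:Mh}, since $|h|L^C\le\mu^4$. Note that~\eqref{e:rough} contains no logarithms.

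\subsection{Volume}
\begin{lemma}\label{l:vol}
Follow each solution from $\mathcal U_r$ for time $2\Lambda/\eps$, or until it leaves $\cB$. For every measurable set $U$ and every function $\chi\ge0$ on the part of $\Sigma$ in the tubes,
\[
\int(\text{time spent in }U)\,dm\le\frac C\eps\,m(U),\qquad
\int\sum_{\text{iterates}}\chi\,dm\le\frac C\eps\int\chi\,d\theta\,dh\,dz .
\]
If $\chi$ is supported in $\mathcal U_{r/2}$, the reverse of the second inequality holds with another constant, even for the sum over time $c/\eps$.
\end{lemma}

\begin{proof}
The divergence is $O(\eps)$, so over these times the flow changes volume by a bounded factor. The first inequality follows by Fubini's theorem. For the second, apply it to short flow boxes over subsets of $\Sigma$, and note that the flux through $\Sigma$ is $(1+O(\eps))\,d\theta\,dh\,dz$. For the reverse inequality, note that backward solutions from $\mathcal U_{r/2}$ stay in $\mathcal U_r$ for time $c/\eps$.
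\end{proof}

\section{Resonant and non-resonant zones}\label{s:zones}

Fix $S$ such that $\sum_{|k|>S}|F_k|\le c_0/4$ in the tubes. Call a resonance \emph{principal} if $1\le s_2\le S$. The principal values $T_s$ form a discrete $2\pi$-periodic set. Shortening the tubes, we may assume that every principal resonance in a tube is met by a reference solution. Below $s$ denotes a principal resonance in one of the tubes.

Let $h_s(\zeta)$ and $\mu_s(\zeta)$ be the values of $h$ and $\mu$ at the point $(T_s,\zeta)$. By~\eqref{e:T},
\begin{equation}\label{e:geom}
|h_s(\zeta)|\asymp e^{-|T_s|/A_i(\zeta)},\qquad L\asymp|T_s|.
\end{equation}
Let $F_s(\theta,\zeta)$ be the mean of $F$ at this point over the $s_2$ shifts $\theta+2\pi j/s_2$. Up to the sign convention it is proportional to $\cF$. For large $|T_s|$ it is $C^1$-close to $-A_iM_{s,i}(\pm\theta,\zeta)$ by~\eqref{e:Mh}, and there are finitely many such functions. So under Condition $B$, for small $r_0$,
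\begin{equation}\label{e:B}
|F_s|+|\partial_\theta F_s|\ge c\qquad\text{for all }s,\theta,\zeta .
\end{equation}

Define
\[
P=P_s(T,\zeta)=\frac1{\mu_s(\zeta)\rho(T_s,\zeta)}\int_{T_s}^T\rho(T',\zeta)\,dT',\qquad y=(\theta,P).
\]
For bounded $P$ we have $T-T_s=\mu_sP+O(\mu_s^2)$ and $\mu=\mu_s(1+O(\mu_s))$, and a turn changes $P$ by $O(\mu)$. Moreover, $dh\,dz=\mu_s\rho(T_s,\zeta)\,dP\,d\zeta$. This density depends only on $\zeta$ and is of order $\eps/\mu_s$. Hence Lemma~\ref{l:vol} takes the form
\begin{equation}\label{e:flux}
\int\sum_{\text{iterates}}\chi\,dm\le C\int\frac{\chi(y,\zeta)}{\mu_s(\zeta)}\,dy\,d\zeta .
\end{equation}
The \emph{resonant zone} of $s$ is the set $|P_s|\le P_*$, where $P_*$ is a large constant. For large $K$ the zones with $|h|\ge K\eps$ are narrow and disjoint.

\begin{lemma}\label{l:mono}
Let $P_*$, and then $K$, be large. Consider consecutive iterates in a tube with $|h_j|\ge K\eps$.

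(a) If the iterates with $j_1\le j<j_2$ lie outside the resonant zones, then
\[
T_{j_2}-T_{j_1}\ge\frac{c_0}2\sum_{j_1\le j<j_2}\mu_j^2-\frac{\mu_{j_1}+\mu_{j_2}}{10}.
\]

(b) The iterates cannot go from $P_s\ge P_*+1$ to $P_s\le P_*$, or from $P_s\ge-P_*$ to $P_s\le-P_*-1$. In particular, $T$ never decreases by more than $4\pi$.
\end{lemma}

\begin{proof}
Outside the zones the distance $\Delta$ from $T$ to the principal values is at least $P_*\mu/2$. Put
\[
\tilde T=T+\mu^2\sum_{0<|k|\le S}\frac{F_ke^{ik\theta}}{1-e^{ikT}} .
\]
At such an iterate, and at the next one, $|\tilde T-T|\le C\mu/P_*\le\mu/10$. By~\eqref{e:rough},
\[
\tilde T_+-\tilde T=\mu^2\Big(F_0+\sum_{|k|>S}F_ke^{ik\theta}+O\big(\mu+\mu^{3/2}/\Delta+\mu^2/\Delta^2\big)\Big)\ge\frac{c_0}2\mu^2 .
\]
Summing gives (a).

If (b) fails, some consecutive iterates outside the zones cross one of the two strips downwards, so that $P_s$ decreases by $1-O(\mu)$. By (a), $\sum\mu_j^2$ over these iterates is small, so $\mu$ is nearly constant on them. Thus $T$ decreases by at least $\mu/2$, which contradicts (a).
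\end{proof}

The \emph{passage} through $s$ lasts from the first iterate with $P_s\ge-P_*$ to the first iterate with $P_s>P_*+1$. By (b), $|P_s|\le P_*+1$ until it ends. Between consecutive passages the iterates stay outside the resonant zones. We call such a sequence of iterates a \emph{free run}.

\section{Approaching and passing the separatrices}\label{s:reduction}

The function
\[
Y=(\sigma-\eps\lambda,\ \zeta)
\]
is constant along averaged solutions. It is continuous across the separatrices, where $\sigma=0$ and $\zeta=z$.

We \emph{stop} a solution from $\mathcal U_r$ after time $\Lambda/\eps$, or earlier if $Y$ has changed by $\eps^{1/5}$. The statements of this section concern stopped solutions. For small $r$ these stay away from the outer boundary of the tubes. By~\eqref{e:T}, along each of them $T$ determines $|h|$ up to a bounded factor. In particular, $h$ and $\mu$ vary by bounded factors during a passage or a free run.

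We discard the initial data with $|T-T_s|\le C\sqrt\eps$ for some $s$. They have measure $O(\sqrt\eps)$, and the other solutions begin with a free run.

Let $h_*=\eps^{1-\delta}$. Under Condition $B$ the constant $\delta\le1/20$ is given by Lemma~\ref{l:kam}; otherwise take $\delta=1/20$. The \emph{inner stage} starts when a passage in $\cB_3$ first begins with $h\le h_*$. It ends when a passage in $\cB_1$ or $\cB_2$ first begins with $h\le-h_*$. The motions before and after it are the \emph{outer stages}. By Lemma~\ref{l:mono}(b), $|h|\le Ch_*$ during the inner stage and $|h|\ge ch_*$ during the outer stages.

\begin{lemma}[On non-resonant zones]\label{l:nonres}
During a free run of an outer stage, $Y$ varies by $O(\sqrt{\eps|h|}\,L^C)$.
\end{lemma}

\begin{lemma}[On resonant zones]\label{l:res}
Let $1\le R\le\eps^{-1/4}$. Outside a set of initial data of measure $C(\sqrt\eps+R^{-2})$, every passage of the outer stages takes at most $CRL/\mu$ turns. Under Condition $B$ the measure can be replaced by $C(\sqrt\eps+e^{-R})$.
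\end{lemma}

\begin{lemma}[On passing the separatrices]\label{l:sep}
Let $1\le R\le\eps^{-1/4}$. Outside a set of initial data of measure $CR^{-2}$, the inner stage lasts at most $R/\sqrt\eps$. Under Condition $B$, and for $R\le\ell$, the measure can be replaced by $C\sqrt\eps\,\ell/R$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:general}]
The sets $\mathcal E_R$ decrease with $R$. So we may assume $R\le\ell$ in the first theorem and $R\le\eps^{-1/4}$ in the second. Exclude the sets given by Lemmas~\ref{l:res} and~\ref{l:sep}.

By Lemma~\ref{l:avg}(a), $\partial_w(\sigma,\zeta)$ is tame, so $Y$ varies by $O(\eps L^C)$ during a turn. In an outer stage, a passage and the following free run therefore change $Y$ by $O(R\sqrt{\eps|h_s|}\,L^C)$. By~\eqref{e:geom} the sum over $s$ is $O(R\sqrt\eps)$. The initial free run contributes $O(\sqrt\eps)$. During the inner stage $|\sigma|+|\zeta-z|\le\sqrt\eps$, while $z$ and $\eps\lambda$ change by $O(R\sqrt\eps)$.

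Thus $Y$ varies by $O(R\sqrt\eps)=o(\eps^{1/5})$ in total, and the solution is not stopped early. At the final time $\sigma$ is close to $\Lambda-\tau_*>0$, so the solution lies in some $\cB_i$ with $i\in\{1,2\}$. We have $w=W_i(\sigma,\zeta)$ in the outer stages, and the same up to $O(\sqrt\eps)$ in the inner stage. As $W_i$ is Lipschitz, $D\le CR\sqrt\eps$.

The excluded measure is $O(\sqrt\eps+R^{-2})$ in general. Under Condition $B$ it is $O(\sqrt\eps+e^{-R}+\sqrt\eps\,\ell/R)$. The last term is at most $4\sqrt\eps$ if $R\ge\ell/4$, and at most $\eps^{1/4}\le e^{-R}$ otherwise. Rescaling $R$ by a constant completes the proof.
\end{proof}

\section{Crossing non-resonant zones: proof}\label{s:nonres}

\begin{proof}[Proof of Lemma~\ref{l:nonres}]
By Lemma~\ref{l:turn}(b) and Taylor's formula,
\begin{equation}\label{e:Y}
Y_{j+1}-Y_j=\eps g(\theta_j,w_j)+O(\eps\mu^2L^C),\qquad g=\partial_w(\sigma,\zeta)\,\cM-(|T|,0).
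\end{equation}
The function $g$ is tame, and $\langle g\rangle=0$ by the definition of $\sigma$ and $\zeta$. During the run, $T_j$ stays in an interval of length $2\pi$. By Lemma~\ref{l:mono}(a), any interval of length $\mu$ contains $O(1/\mu)$ of the values $T_j$. So the run has $O(\mu^{-2})$ turns. Also
\[
|\theta_{j+1}-\theta_j-T_j|+|T_{j+1}-T_j|\le b\mu^2,\qquad b=CL^C .
\]

We claim the following estimate of van der Corput type, for $k\ne0$ and any initial part of the run:
\begin{equation}\label{e:vdc}
\Big|\sum_je^{ik\theta_j}\Big|\le Cbk^2/\mu .
\end{equation}
It is trivial if $b|k|\mu>1/2$. Otherwise put $d_j=e^{ikT_j}-1$, $\kappa_j=|d_j|^2+\mu^2$ and $a_j=\overline{d_j}/\kappa_j$. Then $|d_{j+1}-d_j|\le b|k|\mu^2\le\mu/2$, so $|a_{j+1}-a_j|\le Cb|k|\mu^2/\kappa_j$. Since $a_jd_j=1-\mu^2/\kappa_j$ and $|a_j|\le2/\kappa_j$,
\[
a_{j+1}e^{ik\theta_{j+1}}-a_je^{ik\theta_j}=e^{ik\theta_j}+O(b|k|\mu^2/\kappa_j).
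\]
The left-hand side telescopes, and $|a_j|\le1/\mu$. The function $e^{ikT}-1$ has $O(|k|)$ zeros in the relevant interval. Splitting this interval into pieces of length $\mu$ gives
\[
\sum_j\frac{\mu^2}{\kappa_j}\le\frac{C|k|}\mu\sum_{l\ge0}\frac1{1+l^2}.
\]
This proves~\eqref{e:vdc}.

The Fourier coefficients $g_k(w_j)$ are $O(k^{-4}L^C)$, and so is their total variation along the run. Summation by parts and~\eqref{e:vdc} give $\sum_jg(\theta_j,w_j)=O(L^C/\mu)$. The lemma follows from~\eqref{e:Y}, because $\eps/\mu=\sqrt{\eps|h|}\ge\eps$.
\end{proof}

\section{Auxiliary system in a resonant zone}\label{s:aux}

Fix $s$ and write $h=h_s(\zeta)$, $\mu=\mu_s(\zeta)$ and $\hat\mu=s_2\mu$. Put
\[
\nu=\eps^{1/2}|h|^{1/4},\qquad\text{so that}\qquad \mu\nu=\eps|h|^{-1/4}\quad\text{and}\quad\eps L^C=O(\mu\nu)\ \text{ for every }C.
\]
A \emph{step} consists of $s_2$ turns followed by subtracting $s_2T_s\in2\pi\mathbb Z$ from $\theta$. From now on the subscripts $+$ and $j$ refer to steps. We work in the strip $|P|\le2P_*$. We distinguish the \emph{outer case} $|h|\ge\eps^{1-\delta/2}$ and the \emph{inner case} $K\eps\le|h|\le\eps^{9/10}$. Each has its own model, which is used in the stage of the same name.

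\subsection{An almost area-preserving model}
\begin{lemma}\label{l:model}
In each case there are smooth maps $G_\zeta(y)=y+\hat\mu\,g(y,\zeta)$, with $g$ $2\pi$-periodic in $\theta$, such that
\[
y_+=G_\zeta(y)+O(\mu\nu),\qquad \zeta_+=\zeta+O(\eps L^C).
\]
Here $g=(P,F_s)+O(\mu^{1/2})$ with all derivatives in $y$, and the derivatives of $g$ involving $\zeta$ are $O(L^C)$. In the outer case $\det DG_\zeta=1+O(\mu\nu)$. In the inner case $\det DG_\zeta=1$.
\end{lemma}

\begin{proof}
In the outer case let $G_\zeta$ be the $y$-component of a step of the truncated system. By Lemma~\ref{l:turn}(b), a turn of that system is
\[
(\theta,P,\zeta)\mapsto\big(\theta+T_s+\mu P+\cO(\mu^2),\ P+\mu F(\theta,T_s,\zeta)+\cO(\mu^2),\ \zeta+\cO(\eps)\big),
\]
with derivatives now taken in $\theta,P,\zeta$. Composing $s_2$ turns gives $g=(P,F_s)+\cO(\mu)$. The true step differs from the truncated one by $O(\eps\mu L^C)$.

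A truncated step preserves the flux through $\Sigma$ up to a factor $1+O(\eps L)$. In the variables $(y,\zeta)$ the flux has density $(1+O(\eps))\mu_s\rho(T_s,\zeta)$. Hence the full Jacobian of the step is $1+O(\eps L^C)$. The rows of the Jacobi matrix that correspond to $\zeta$ are $(0,\mathrm{Id})+O(\eps L^C)$, and the other entries are bounded. Therefore $\det DG_\zeta=1+O(\eps L^C)$.

In the inner case, \eqref{e:T} gives $P=-A_i(\zeta)\mu\,(\xi-h_s/\eps)+O(hL^C)$. Define $G_\zeta$ by composing the shears~\eqref{e:shears}, with $z$ frozen at $\zeta$, in this affine variable. In the middle shear replace the constant term by $T_s$ in $\cB_1,\cB_2$ and by $T_s/2$ in $\cB_3$. All these replacements cause errors $O(hL^C)$, which are smaller than both $\mu\nu$ and $\mu^2$.

The shears are now $P\mapsto P-\mu A_iM_a^\pm$, together with
\[
\theta\mapsto\theta+T_s+A_0\ln\Big(1+\frac{\mu P}{A_0}\Big)\ \text{ in }\cB_1,\cB_2,\qquad
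\theta\mapsto\theta+\frac{T_s}2-A_0\ln\Big(1-\frac{\mu P}{2A_0}\Big)\ \text{ in }\cB_3 .
\]
They preserve area, and~\eqref{e:Mh} gives $g=(P,F_s)+O(\mu)$.
\end{proof}

\subsection{The pendulum}
Fix an integer $N\ge5$ and put $\eta=\nu+\mu^N$. Constants, including $K$, may depend on $N$. We write $V'=\partial_\theta V$.

\begin{lemma}\label{l:pend}
There is a Hamiltonian
\[
E(y,\zeta)=u(y,\zeta)^2/2+V(\theta,\zeta)
\]
whose time-$\hat\mu$ map $\Phi_\zeta$ satisfies $G_\zeta=\Phi_\zeta+O(\mu\eta)$. The functions $u-P$ and $V'+F_s$ are $2\pi$-periodic in $\theta$. They are $O(\mu^{1/2})$ with all derivatives in $y$, and their derivatives involving $\zeta$ are $O(L^C)$. For bounded $\theta$, also $\partial_\zeta V=O(L^C)$. In the inner case $G_\zeta=\Phi_\zeta+O(\mu^{N+1})$ with all derivatives in $y$.
\end{lemma}

\begin{proof}
Matching Taylor series in $\hat\mu$ gives a vector field $\tilde g=g+\hat\mu g_1+\dots+\hat\mu^{N-1}g_{N-1}$ whose flow $\Psi^t$ satisfies $\Psi^{\hat\mu}=G_\zeta+O(\mu^{N+1})$ with all derivatives in $y$. The $g_j$ are polynomials in $g$ and its derivatives. This is the usual modified equation~\cite[Chapter~IX]{HLW}.

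For fixed $y$, the function $t\mapsto\ln\det D\Psi^t(y)$ has bounded derivatives, and it is $O(\mu\eta)$ at $t=0,\hat\mu,\dots,N\hat\mu$. By Lagrange interpolation its derivative at $t=0$ is $O(\eta)$. That is, $\operatorname{div}\tilde g=O(\eta)$. In the inner case the same argument gives $\operatorname{div}\tilde g=O(\mu^N)$ with all derivatives in $y$. Put
\[
E=\int_0^P\tilde g_\theta(\theta,P')\,dP'-\int_0^\theta\tilde g_P(\theta',0)\,d\theta' ,
\]
where the subscripts denote components. Then $(\partial_PE,-\partial_\theta E)=\tilde g-(0,\int_0^P\operatorname{div}\tilde g\,dP')$, which gives the estimates for $G_\zeta-\Phi_\zeta$.

Finally, $\partial_PE=P+O(\mu^{1/2})$ with derivatives. So $V=\min_PE$ and the signed root $u=\pm\sqrt{2(E-V)}$ are smooth and have the stated properties.
\end{proof}

Define the \emph{speed} $v=|u|+|V'|$. In the variables $(\theta,u)$ the Hamiltonian vector field is $\partial_Pu\cdot(u,-V')$. Hence a true step satisfies
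\begin{equation}\label{e:step}
(\theta_+,u_+)=(\theta,u)+\hat\mu\big[(u,-V')+O(\mu^{1/2}v+\eta)\big],\qquad E_+=E+O(\mu\eta),
\end{equation}
the last formula holding for bounded $\theta$.

Since $\langle F_s\rangle\ge c_0$, we have $V(\theta+2\pi)\le V(\theta)-c_0$. Put
\[
\phi(\theta,\zeta)=2\max_{0\le a\le2\pi}\big(V(\theta+a,\zeta)-V(\theta,\zeta)\big)\ge0 .
\]
Call a point \emph{trapped} if $u^2<\phi$, and \emph{transit} otherwise. Thus a point is transit exactly when $V(\theta')\le E$ for all $\theta'\ge\theta$. Both sets are invariant under $\Phi_\zeta$. We take $P_*$ so large that $\sqrt\phi\le P_*/2$. Then every passage begins at a transit point.

\subsection{Motion of transit points}
\begin{lemma}\label{l:transit}
There is $C_1$ with the following property. Suppose that $J\le1/(\mu\eta)$ consecutive steps start at transit points with $|P|\le P_*+1$ and $v_j\ge\alpha\ge C_1\eta$. Then $\mu\sum_jv_j\le C$. Under Condition $B$, also $J\le C\mu^{-1}\ln(2+1/\alpha)$.
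\end{lemma}

\begin{proof}
Assume $\theta_0\in[0,2\pi]$. During these steps $\mu$ and $\eta$ change by bounded factors. By~\eqref{e:step}, $E$ stays bounded, and hence so does $\theta$.

Let $\kappa^2$ be a bound for $|V''|$. If $V'(\theta)>0$, then $V(\theta+V'/\kappa^2)\ge V(\theta)+V'^2/(2\kappa^2)$. Therefore every transit point satisfies
\begin{equation}\label{e:key}
V'\le\kappa|u|,\qquad\text{and so}\qquad -V'+(2\kappa+1)|u|\ge v .
\end{equation}
For large $K$ and $C_1$, the error in the brackets in~\eqref{e:step} is a small fraction of $v$.

Suppose $u_j\ge0>u_{j+1}$. Then $|u_j|\le C\mu v_j$, so~\eqref{e:key} forces $V'\le-v_j/2$. This gives $u_{j+1}>u_j$, a contradiction. Thus $u$ changes sign at most once. On each step without a change of sign, the function
\[
Z=u\pm(2\kappa+1)\theta\qquad(+\text{ for }u\ge0,\ -\text{ for }u<0)
\]
increases by at least $\mu v_j/2$. As $Z$ is bounded, $\mu\sum v_j\le C$.

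Under Condition $B$, \eqref{e:B} shows that the critical points $(\theta^a(\zeta),0)$ of $E$ are uniformly non-degenerate, and that boundedly many lie in our range of $\theta$. The speed is comparable to the distance to the nearest critical point when this distance is small, and is bounded below otherwise.

A step moves $\theta^a$ by $O(\mu\nu)$. So the estimate for $Z$ remains true with $\theta-\theta^a(\zeta)$ in place of $\theta$. The new function is $O(d)$ within distance $d$ of the critical point. Hence $\mu\sum v_j\le Cd$, where the sum is over the steps within distance $d$. In particular, $O(1/\mu)$ steps start at distance between $d/2$ and $d$. It remains to sum over dyadic $d\ge c\alpha$.
\end{proof}

Call a point \emph{$\beta$-regular} if its energy $E$ differs by at least $\beta$ from every critical value of $E(\cdot,\zeta)$.

\begin{corollary}\label{c:exit}
Assume Condition $B$. There is $\beta_0>0$ such that, for $\sqrt\eta\le\beta\le\beta_0$, a solution starting at a $\beta$-regular transit point leaves the strip $|P|\le P_*+1$ within $C\mu^{-1}\ln(1/\beta)$ steps.
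\end{corollary}

\begin{proof}
During that many steps, $E$ and the relevant critical values change by $O(\eta\ln(1/\beta))$, which is less than $\beta/4$. A step is a motion along a level curve followed by a small displacement, and this displacement meets no critical level. The boundary of the trapped set lies in the critical levels. So the points remain transit and $v_j\ge c\sqrt\beta$. Now apply Lemma~\ref{l:transit}.
\end{proof}

\section{Crossing resonant zones: proof}\label{s:res}

\begin{lemma}\label{l:bv}
Let $\phi\ge0$ be Lipschitz on an interval of length at most $2\pi$, with $\phi''\ge-b$ in the sense of distributions. Then
\[
\int_{\phi>0}\frac{|\phi'|}{\sqrt\phi}\le C\big(\sqrt b+\max\sqrt\phi\big).
\]
\end{lemma}

\begin{proof}
Mollifying, adding a small constant and using Fatou's lemma, we may assume that $\phi$ is smooth and positive. The integral is twice the variation of $\sqrt\phi$. For all but two components $I$ of $\{\phi'\ne0\}$, the derivative vanishes at both ends. Taylor's formula at the higher end shows that $\phi$ varies on $I$ by at most $b|I|^2/2$. So $\sqrt\phi$ varies there by at most $\sqrt b\,|I|$. Each of the two remaining components contributes at most $\max\sqrt\phi$.
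\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:res}]
Use the outer model with $N\ge4/\delta$. Then $\mu^N\le\eps$, and by~\eqref{e:geom}
\[
\eta\le C\nu\le\eta_s:=C\sqrt\eps\,e^{-c|T_s|}.
\]
Put $R_s=R(1+|T_s|)$ and $\alpha_s=C_1\eta_s+e^{-R-|T_s|}$.

\emph{1. Capture.} Suppose a step takes a transit point $(y,\zeta)$ to a trapped point. In the coordinates $(\theta,u,\zeta)$ the image lies within $\beta=C\mu\nu$ of the transit point $(\Phi_\zeta(y),\zeta)$. We estimate the volume of the set of trapped points that have a transit point within distance $\beta$.

Cover the relevant values of $\zeta$ by $O(L^n)$ cubes of side $c/L$. On each cube $\mu$ and $\nu$ vary by bounded factors, so we may take $\beta$ constant there. The function $\phi$ is a maximum of functions of $(\theta,\zeta)$ whose first and second derivatives are bounded by $b=CL^C$. Hence $\phi$ is Lipschitz and $D^2\phi\ge-b$. Within distance $\beta$ of a point of differentiability, its values are at least $\phi-\beta|\nabla\phi|-b\beta^2$. So almost all points of our set satisfy
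\[
\sqrt\phi-\beta\Big(1+\sqrt b+\frac{|\nabla\phi|}{\sqrt\phi}\Big)\le|u|<\sqrt\phi .
\]
Lemma~\ref{l:bv}, applied along each coordinate line, shows that the volume is $O(\beta L^C)$. By~\eqref{e:flux}, the solutions that become trapped during the passage through $s$ have measure $O(\eta_s|T_s|^C)$. The sum over $s$ is $O(\sqrt\eps)$. We exclude these solutions.

\emph{2. Small speed.} A step changes $v$ by $O(\mu(v+\eta))$. So a solution that reaches $v\le\alpha_s$ then makes at least $c/\mu$ steps in the set $|u|\le2\alpha_s$, which has area $O(\alpha_s)$. Apply~\eqref{e:flux} to the indicator of this set multiplied by $\mu_s$. It shows that such solutions have measure $O(\alpha_s)$. The sum over $s$ is $O(\sqrt\eps+e^{-R})$. We exclude these solutions as well.

\emph{3. Number of steps.} For the remaining solutions, Lemma~\ref{l:transit} applies to the first $1/(\mu\eta)$ steps of each passage. Under Condition $B$ it bounds their number by $CR_s/\mu$.

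Without Condition $B$, it bounds the number of steps with $v\ge1/R_s$ by $CR_s/\mu$. The other steps start in the set $|u|\le1/R_s$. By~\eqref{e:flux}, the sum of $\mu_s$ over the visits to this set has integral $O(1/R_s)$. By Chebyshev's inequality this sum is at most $R_s$ outside a set of measure $O(R_s^{-2})$, and $\sum_sR_s^{-2}=O(R^{-2})$.

In both cases the bound $CR_s/\mu$ is much less than $1/(\mu\eta)$, since $R_s\le C\eps^{-1/4}\ell$. So it bounds the whole passage.
\end{proof}

\section{Passing the separatrices: proof}\label{s:sep}

In this section we use the inner model.

\subsection{Invariant curves in the islands}
\begin{lemma}\label{l:kam}
Assume Condition $B$. There are $N$, $K$ and $\delta\in(0,1/20]$ such that the following holds for small $\eps$. Let $K\eps\le|h_s(\zeta_0)|\le\eps^{1-2\delta}$, and let $Q$ be the ball $|\zeta-\zeta_0|\le\eps^{1/4}$. Then there is a bounded number (modulo $2\pi$ in $\theta$) of families of simple closed curves $\Gamma_\zeta\subset\{|P|<P_*-1\}$, $\zeta\in Q$, such that:
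\begin{enumerate}
\item[(a)] $G_\zeta(\Gamma_\zeta)=\Gamma_\zeta$;
\item[(b)] every trapped $\mu^2$-regular point $(y,\zeta)$ with $\zeta\in Q$ lies inside one of the curves $\Gamma_\zeta$;
\item[(c)] $\Gamma_\zeta$ has length at most $\eps^{-1/10}$, and has a parametrization that is $\eps^{-1/10}$-Lipschitz in $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=E(\cdot,\zeta_0)$ and $\mu=\mu_s(\zeta_0)\ge\eps^\delta$. We shall take $\delta\le1/(5N)$. Then varying $\zeta$ in $Q$ changes $G_\zeta$, the Hamiltonian and their derivatives by $O(\eps^{1/4}\ell^C)=O(\mu^N)$. Below, $o(1)$ denotes quantities that are small for large $K$. For large $K$, the bounds on a fixed number of derivatives of $E$ do not depend on $N$. Hence the exponents $k_1,k_2,k_3$ chosen below do not depend on $N$ either.

\emph{1. Annuli.} A point as in (b) is trapped and $\mu^2/2$-regular also for $\zeta_0$, because it meets no critical level as the parameter moves to $\zeta_0$. So it lies on a closed level curve of $E$. Raise the level until this curve first meets a saddle, at a level $e$. The curves with $e-\mu^2/2<E<e$ form an annulus that surrounds our point. There are boundedly many such annuli. It suffices to construct $\Gamma_\zeta$ in each of them.

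\emph{2. Twist.} The annulus is a component of $\{e-\mu^2/2<E<e\}$ and contains no critical points. So for $e-E\le\mu^2/4$ its level curves stay at distance at least $c\sqrt{e-E}$ from all critical points. They also pass within $C\sqrt{e-E}$ of a saddle. Their period therefore satisfies
\[
\Pi(E)\asymp\ln\frac1{e-E}.
\]
For large $k_1$ we get $\Pi(e-\mu^{k_1})\ge\Pi(e-\mu^2/4)+1$. Hence $\Pi'(E_*)\ge1$ at some intermediate level $E_*$.

Introduce action-angle variables $(I,\varphi)$ for $|E-E_*|\le\mu^{k_1+1}$. They are obtained from a transversal by the flow over time $O(\ln(1/\mu))$, and $|\nabla E|\ge\mu^{k_1}$ there. Let $l$ be as in Lemma~\ref{l:twist}. By Gronwall's inequality and the inverse function theorem, this chart, its inverse and $\Pi$ have $C^{l+2}$-norms at most $\mu^{-k_2}$. In this chart
\[
\Phi_{\zeta_0}(\varphi,I)=(\varphi+\vartheta(I),I),\qquad \vartheta=2\pi\hat\mu/\Pi,\qquad |\vartheta'(I_*)|\ge\mu^2 .
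\]

\emph{3. Rescaling.} Let $\omega=\pi(\sqrt5-1)$ and $n_0=\lceil\mu^{-k_3}\rceil$. Put
\[
J=J_*+n_0\vartheta'(I_*)(I-I_*),\qquad \vartheta_0=\vartheta(I_*)-J_*/n_0,
\]
where $J_*\in[-\pi,\pi]$ is chosen so that $n_0\vartheta_0\equiv\omega\pmod{2\pi}$. For large $k_3$ the annulus $|J|\le2$ lies in the chart, and $\vartheta=\vartheta_0+J/n_0+o(1)/n_0$ there in the $C^l$-norm. Now choose $N$ large compared with $k_2$ and $k_3$. By Lemma~\ref{l:pend}, for all $\zeta\in Q$,
\begin{equation}\label{e:G}
G_\zeta(\varphi,J)=(\varphi+\vartheta_0+J/n_0,\ J)+o(1)/n_0\qquad\text{in }C^l .
\end{equation}
The first $n_0$ powers of the shear in~\eqref{e:G} have bounded derivatives. Hence the first $n_0$ powers of $G_\zeta$ are $o(1)$-close to them in $C^l$ on $|J|\le1$. In particular,
\[
U_\zeta:=G_\zeta^{n_0}=(\varphi+\omega+J,\ J)+o(1).
\]

\emph{4. The curves.} The map $G_\zeta$ preserves area in the whole strip. So a curve going around the annulus and its image under $U_\zeta$ enclose equal areas, and therefore intersect. Lemma~\ref{l:twist}(a) gives an invariant curve $\Gamma_\zeta$ of $U_\zeta$ with a parametrization $\mathcal K$ that is $o(1)$-close to $(\varphi,0)$.

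By~\eqref{e:G}, the map $\varphi\mapsto G_\zeta(\mathcal K(\varphi-\vartheta_0))$ parametrizes a curve with the same properties. By Lemma~\ref{l:twist}(b) the two curves coincide, which proves (a). Part (b) follows from step 1.

By Lemma~\ref{l:twist}(b) again, $\Gamma_\zeta$ and $\Gamma_{\zeta'}$ are graphs over $\varphi$ of functions that differ by at most
\[
C\|U_\zeta-U_{\zeta'}\|_{C^2}\le\mu^{-C}\ell^C|\zeta-\zeta'| .
\]
Returning to the variables $y$ costs a factor $\mu^{-C}$. Since $\mu\ge\eps^\delta$, part (c) holds for small $\delta$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Lemma~\ref{l:sep}]
The inner stage takes place in the set $|h|\le Ch_*$, which has volume $O(h_*\ell)$. By Lemma~\ref{l:vol}, it lasts longer than $R/\sqrt\eps$ only on a set of measure $O(\eps^{1/2-\delta}\ell/R)=O(R^{-2})$. This is the first assertion.

Now assume Condition $B$ and $R\le\ell$. Consider the first $R/\sqrt\eps$ units of time of the inner stage.

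\emph{1. The core.} Consider the maximal time intervals on which $|h|>2K\eps$. On each of them $T$ cannot decrease by more than $4\pi$, by Lemma~\ref{l:mono}(b). Hence there is a constant $K'$ such that the solution stays in the \emph{core} $|h|\le K'\eps$ in the following two cases:
\begin{itemize}
\item on an interval in $\cB_3$ that begins with $h=2K\eps$;
\item on an interval in $\cB_1$ or $\cB_2$ that ends with $h=-2K\eps$.
\end{itemize}
Only the first and the last interval remain. The last one may begin in the middle of a passage, but that passage also lies in the core if $K'$ is large. So the motion outside the core is covered by $O(\ell)$ free runs and $O(\ell)$ passages, and each of these passages begins with $P=-P_*+O(\mu)$.

\emph{2. Crossing the curves.} Cover the values of $\zeta$ by balls $Q$ of radius $\eps^{1/4}$, with bounded multiplicity, so that the concentric balls of half the radius still form a cover. During our time interval $\zeta$ changes by $O(\sqrt\eps\,\ell)$, so it stays in one ball $Q$. Each passage begins outside the curves that Lemma~\ref{l:kam} provides for this ball.

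Suppose that $y$ is outside $\Gamma_\zeta$ and $y_+$ is not outside $\Gamma_{\zeta_+}$. The point $G_\zeta(y)$ is outside $\Gamma_\zeta$, and $|y_+-G_\zeta(y)|\le C\mu\nu\le C\eps^{3/4}$. During the step the curve moves by $O(\eps^{9/10}\ell^C)$. So $y_+$ lies within $C\eps^{3/4}$ of $\Gamma_{\zeta_+}$.

This neighborhood has area $O(\eps^{3/4-1/10})$. Apply~\eqref{e:flux} and sum over the balls and the $O(\ell)$ resonances. The solutions that reach such a neighborhood have measure $O(\ell\,\eps^{3/4-1/10-\delta})=O(\sqrt\eps)$. We exclude them.

\emph{3. The layers.} Let $\mathcal L_s$ be the set of points with $|P_s|\le P_*+1$ that are not $\mu_s^2$-regular. For fixed $\zeta$ it has area $O(\mu_s^2\ln(1/\mu_s))=O(\mu_s^{3/2})$, because the critical points are uniformly non-degenerate. Let $\mathcal N$ be the total number of visits to the sets $\mathcal L_s$ with $K\eps\le|h_s|\le\eps^{1-2\delta}$. By~\eqref{e:flux},
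\begin{equation}\label{e:N}
\int\mathcal N\,dm\le C\int\sum_{s:\,|h_s(\zeta)|\ge K\eps}\mu_s(\zeta)^{1/2}\,d\zeta\le C,
\end{equation}
since by~\eqref{e:geom} the sum is dominated by a geometric series.

\emph{4. The total time.} Take a solution that was not excluded, and a step of one of its passages that starts outside $\mathcal L_s$. The starting point is outside the curves, so it is transit by Lemma~\ref{l:kam}(b). As $\eta\le\mu^4$, Corollary~\ref{c:exit} applies with $\beta=\mu^2$. So the passage ends within $O(\ell/\mu)$ further steps.

A free run has $O(\mu^{-2})$ turns, and every turn takes time $O(\ell)$. The total time is therefore at most
\[
t_{\rm core}+C\ell\,\mathcal N+C\ell^3\eps^{-\delta},
\]
where $t_{\rm core}$ is the time spent in the core. The last term is $o(\eps^{-1/2})$. The core has volume $O(\eps\ell)$. So by Lemma~\ref{l:vol} and~\eqref{e:N}, the sum of the first two terms has integral $O(\ell)$. By Chebyshev's inequality it exceeds $R/(2\sqrt\eps)$ only on a set of measure $O(\sqrt\eps\,\ell/R)$.
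\end{proof}

\section{Lower bounds}\label{s:lower}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
The resonance $s$ through $\hat w_0$ is principal, since otherwise $F_s\ge3c_0/4$. We use the outer model, with $\zeta$ in a small ball around $z_*$. Here $\mu\asymp\eta\asymp\sqrt\eps$. During the initial time $c/\eps$, the value of $T$ grows at a rate at least $c\eps$ along averaged solutions. So a solution that makes $J$ consecutive steps in the strip $|P|\le P_*+1$ during this time has
\begin{equation}\label{e:delay}
D\ge c\eps J-C\sqrt\eps .
\end{equation}

(a) The zeros of $F_s$ are simple, so $E$ has a non-degenerate local minimum. A step changes $E$ and this minimal value by $O(\eps)$. Hence points of a small fixed neighborhood of the minimum stay in the strip for $c/\eps$ steps. A short flow box over these points has measure at least $c\sqrt\eps$, and $D\ge c$ on it by~\eqref{e:delay}. This gives the term $\sqrt\eps$.

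Next consider the limit potential $-\int F_s(\theta,z_*)\,d\theta$. On the half-line to the right of a local minimum, take the rightmost point where it attains its largest value. This point continues to a non-degenerate maximum $\theta^a(\zeta)$ of $V$ with $V(\theta)<V(\theta^a)$ for all $\theta>\theta^a$. For small $\beta\ge\eps^{1/5}$, the points with
\[
|\theta-\theta^a|\le c\sqrt\beta,\qquad -2\sqrt\beta\le u\le-\sqrt\beta
\]
are transit. Since $|\partial_uE|\ge\sqrt\beta$ there, at least half of them are $c'\beta$-regular if $c'$ is small. They form a set $\mathcal S$ whose sections have area at least $c\beta$.

By the reverse inequality in Lemma~\ref{l:vol}, the number of visits to $\mathcal S$ during time $c/\eps$ has integral at least $c\beta/\mu$. By Corollary~\ref{c:exit} and Lemma~\ref{l:mono}(b), one solution makes at most $C\mu^{-1}\ln(1/\beta)$ visits. So the solutions that visit $\mathcal S$ have measure at least $c\beta/\ln(1/\beta)\ge c\beta^3$.

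A step multiplies $v+\eta$ by at most $1+C\mu$. So each of these solutions stays in the strip for $c\mu^{-1}\ln(1/\beta)$ steps, and $D\ge c\sqrt\eps\ln(1/\beta)$ by~\eqref{e:delay}. Taking $\beta=e^{-CR}$ with large $C$ gives $m(\mathcal E_R)\ge c\beta^3$ when $\beta\ge\eps^{1/5}$. For smaller $\beta$ we have $\beta^3\le\sqrt\eps$, and the first bound suffices.

(b) Consider the limit pendulum $\dot\theta=P$, $\dot P=F_s(\theta)\ge0$. For small $\alpha$, let $\mathcal S$ be the set where $\alpha\le P\le2\alpha$ and $\theta$ lies in the left half of an interval of zeros of $F_s$. A trajectory from $\mathcal S$ needs time at least $c/\alpha$ to leave this interval. It reaches $P=P_*+2$ in time at most $C/\alpha$, because $P$ never decreases and $P^2$ gains a fixed amount over each period in $\theta$.

For fixed $\alpha$ and $\eps\to0$, the steps follow the pendulum over such times, by Lemma~\ref{l:model}. So a solution visits $\mathcal S$ at most $C/(\mu\alpha)$ times, while the number of visits has integral at least $c\alpha/\mu$. The solutions that visit $\mathcal S$ thus have measure at least $c\alpha^2$. They satisfy $D\ge c\sqrt\eps/\alpha$ by~\eqref{e:delay}. It remains to take $\alpha=c'/R$ with small $c'$.
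\end{proof}

\appendix
\section{Invariant curves of twist maps}

Let $\omega=\pi(\sqrt5-1)$ and $U^0(\varphi,J)=(\varphi+\omega+J,J)$ on the annulus $|J|\le1$. A \emph{$\kappa$-curve} of a map $U$ is a parametrized curve $\mathcal K(\varphi)=(\varphi+a(\varphi),b(\varphi))$ with $2\pi$-periodic $a,b$ such that
\[
U(\mathcal K(\varphi))=\mathcal K(\varphi+\omega),\qquad \|a\|_{C^5}+\|b\|_{C^5}\le\kappa .
\]

\begin{lemma}\label{l:twist}
There are $l\ge5$ and $\kappa_0,C>0$ with the following properties.

(a) Let $\kappa>0$. Suppose $U$ is sufficiently $C^l$-close to $U^0$, and every closed curve near a circle $J=\mathrm{const}$ meets its image. Then $U$ has a $\kappa$-curve.

(b) Let $U,\tilde U$ be area-preserving and $\kappa_0$-close to $U^0$ in $C^l$. Then a $\kappa_0$-curve of $U$ and a $\kappa_0$-curve of $\tilde U$ are graphs of functions that differ by at most $C\|U-\tilde U\|_{C^2}$.
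\end{lemma}

\begin{proof}
Part (a) is Moser's twist theorem~\cite[Theorem~1]{Mo62}. Part (b) is a form of the local uniqueness familiar in KAM theory (cf.~\cite{LGJV}), and we include a proof.

Let $(\varphi+a_0,b_0)$ be the curve of $U$. Straighten it by the change
\[
(\varphi,J)\mapsto\big(\varphi+a_0(\varphi),\ b_0(\varphi)+J/(1+a_0'(\varphi))\big),
\]
which preserves area and vertical lines. Since $U$ preserves area, it takes the form $(\varphi+\omega+JR_1,\ J+J^2R_2)$, with $R_1\ge1/2$ and $R_2$ bounded in $C^2$.

In these coordinates the curve of $\tilde U$ is $(\varphi+a,b)$ with $a,b=O(\kappa_0)$ in $C^2$. It satisfies
\[
a(\varphi+\omega)-a(\varphi)=bR_1+e_1,\qquad b(\varphi+\omega)-b(\varphi)=b^2R_2+e_2,
\]
where $R_1,R_2$ are evaluated on the curve and $\|e_j\|_{C^2}\le e:=C\|U-\tilde U\|_{C^2}$.

The left side of the first equation has zero mean, so $\min|b|\le2e$. Since $|e^{ik\omega}-1|\ge c/|k|$, Fourier series applied to the second equation give
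\[
\max b-\min b\le C\|b^2R_2+e_2\|_{C^2}\le C\|b\|_{C^0}\|b\|_{C^2}+Ce .
\]
Here we used $\|b'\|_{C^0}^2\le C\|b\|_{C^0}\|b''\|_{C^0}$. For small $\kappa_0$ these two estimates yield $\|b\|_{C^0}\le Ce$.
\end{proof}

\end{document}
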